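# On Referring Expressions beyond Description Logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *referring expression* for an individual is a formula that avoids the individual's name and, given an ontology, holds of that individual alone. For ontologies in the description logic $\mathcal{ALCO}$, one can decide whether a referring expression exists in $\mathcal{ALCO}$ itself, and also whether one exists in first-order logic. We show that decidability fails for a wide range of languages in between: the unary negation, guarded negation and loosely guarded fragments, and the $k$-variable fragment for every $k\ge 3$. It also fails for the guarded fragment under guarded ontologies. For the guarded and negation-restricted languages, one individual name suffices, and adding fixed points or definite descriptions does not help. The same construction shows that Craig interpolant existence is undecidable for the guarded, unary negation and guarded negation fragments with constants, although it is decidable for all three without constants. This holds even for two sentences that share all their relation symbols.

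## 1 Introduction

Objects in a knowledge base often carry identifiers that tell a user nothing about them. A *referring expression* (RE) replaces such an identifier by a description that fits one object only [9,18]. Artale, Mazzullo, Ozaki and Wolter [4] posed the underlying decision problem, *RE existence*: given an ontology $\mathcal O$, an individual name $a$ and a signature $\Sigma$, is there a $\Sigma$-formula of a chosen language that defines $a$ under $\mathcal O$?

For ontologies in their description logic (DL) $\mathcal{ALCO}^\iota_u$, they obtained two positive answers. If REs are concepts of the same DL, the problem is 2ExpTime-complete, but some individuals that are determined by $\Sigma$ receive no description. If REs are arbitrary first-order (FO) formulas, every such individual has a description and the problem is ExpTime-complete, but the descriptions belong to an undecidable logic.

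It is natural to look for a language between the two. Consider the ontology

$$
\begin{aligned}
\{\mathsf{c17}\} &\sqsubseteq \mathsf{Conf}\sqcap\exists \mathsf{chair}.\exists\mathsf{worksFor}.\{\mathsf{o4}\}\sqcap\exists\mathsf{host}.\{\mathsf{o4}\},\\
\mathsf{Conf}\sqcap\neg\{\mathsf{c17}\} &\sqsubseteq \forall\mathsf{chair}.\forall\mathsf{worksFor}.\mathsf{Univ}\sqcap\forall\mathsf{host}.\neg\mathsf{Univ}.
\end{aligned}
$$

Over $\Sigma=\{\mathsf{Conf},\mathsf{chair},\mathsf{worksFor},\mathsf{host}\}$, the name $\mathsf{c17}$ has no $\mathcal{ALCO}^\iota_u$ RE. Yet it is 'the conference whose chair works for its host':

$$
\mathsf{Conf}(x)\wedge\exists y\exists z\,(\mathsf{chair}(x,y)\wedge\mathsf{worksFor}(y,z)\wedge\mathsf{host}(x,z)).
$$

The standard decidable logics that combine DL concepts with such conjunctive queries are the unary negation fragment UNFO [11] and the guarded negation fragment GNFO [6]. For relations of higher arity there is also the guarded fragment GF [1,12]. Without constants, definability is well understood in all three. UNFO and GNFO have Craig interpolation, so definability reduces to entailment [11,5]. GF lacks interpolation, but Jung and Wolter [17] proved that the existence of definitions and interpolants is decidable. The case with constants, which is the one needed for REs, was left open.

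We show that a single constant makes definability undecidable in each of these logics. This is so even if the RE may use *every* symbol of the ontology except the name being described. We also prove undecidability for the $k$-variable fragments $\mathrm{FO}^k$ with $k\geq 3$. For $\mathcal{ALCO}^\iota_u$ ontologies, the picture is now as follows.

| Language of REs | RE existence |
|---|---|
| $\mathcal{ELO}^\iota_u$ | undecidable [4] |
| $\mathcal{ALCO}^\iota_u$ | 2ExpTime-complete [4] |
| $\mathrm{FO}^2$ | decidable, by [17] |
| UNFO, GNFO, loosely guarded fragment | **undecidable** (Theorem 4) |
| $\mathrm{FO}^k$, for each $k\ge3$ | **undecidable** (Theorem 4) |
| FO | ExpTime-complete [4] |

The fourth row is an instance of a general result. One reduction covers every language between a small extension of $\mathcal{ALC}_u$ and an infinitary logic with clique-guarded negation and definite descriptions. It also shows that interpolant existence is undecidable for GF, UNFO and GNFO with constants (Theorem 9). Consequently, REs and interpolants in these logics have no computable size bound.

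The proof rests on one observation. An ontology can require that, whenever an 'input' element carries a row of a tiling, a named element $c$ carries the next row. This is just one step of a tiling, and it does no harm to satisfiability. But if no formula tells $c$ from the input elements, the step can be repeated for ever. Thus the absence of a tiling produces a description. The main work lies in the converse, where we turn a tiling into a model in which no description succeeds.

## 2 Languages for Referring Expressions

### 2.1 Syntax and Semantics

A *signature* is a finite set of relation symbols and individual names, also called constants. FO has equality and no other function symbols. Concept and role names are unary and binary relation symbols.

$\mathcal{ALCO}$ concepts are built from concept names and nominals $\{a\}$ using $\neg$, $\sqcap$ and $\exists r$, with the usual abbreviations. An empty disjunction is $\bot$. The letter $\mathcal I$ adds inverse roles $r^-$, and the subscript $u$ adds the universal role. We identify concepts with formulas in one free variable, and concept inclusions with sentences. An *ontology* is a finite set of inclusions or sentences. We write $\mathcal L(\Sigma)$ for the formulas of a language $\mathcal L$ over $\Sigma$.

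We use the following standard logics. Constants may occur in all atoms.

- In $\mathrm{FO}^k$, every subformula has at most $k$ free variables. Up to renaming, these are the formulas with $k$ variables.
- In GF, quantifiers have the form $\exists\bar y(\alpha\wedge\varphi)$, where $\alpha$ is an atom, possibly an equality, containing $\bar y$ and all free variables of $\varphi$.
- In the loosely guarded fragment LGF [12], $\alpha$ may be a conjunction of atoms, provided each variable of $\bar y$ shares an atom with each other variable of $\alpha$.
- UNFO and GNFO are built from atoms using $\wedge,\vee,\exists$ and restricted negation. UNFO negates formulas with at most one free variable. GNFO allows $\alpha\wedge\neg\varphi$, where the atom $\alpha$ contains all free variables of $\varphi$.
- GNFP [6] extends GNFO by least fixed points over guarded tuples. Fixed-point variables may not serve as guards.

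Two further languages delimit our main result. At the lower end is $\mathcal{ALC}_u^{\mathsf{fan}}$, which extends $\mathcal{ALC}_u$ by atomic concepts called *fans*. For role names $h,p_1,\dots,p_n$, the fan $\mathsf{Fan}(h;p_1,\dots,p_n)$ is

$$
\exists y_1\Big(p_1(y_1,x)\wedge\exists y_2\big(h(y_1,y_2)\wedge p_2(y_2,x)\wedge\cdots\wedge\exists y_n(h(y_{n-1},y_n)\wedge p_n(y_n,x))\cdots\big)\Big).
$$

It says that the members of some $h$-path point to $x$ through $p_1,\dots,p_n$, in this order.

At the upper end is an infinitary logic with clique-guarded negation, which we call CGN. Let $\Sigma$ contain no individual names. Let $\mathsf{clq}_\Sigma(\bar x)$ be the positive existential formula saying that any two members of $\bar x$ are equal or occur together in a tuple of a $\Sigma$-relation. It is always true if $\bar x$ has at most one member. The formulas of $\mathrm{CGN}(\Sigma)$ have finitely many free variables and are built from $\Sigma$-atoms and equalities by:

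- finite conjunction, arbitrary disjunction and existential quantification;
- forming $\mathsf{clq}_\Sigma(\bar x)\wedge\neg\varphi$, where $\bar x$ includes the free variables of $\varphi$;
- forming the *definite description* $x=\iota y.\varphi$, where only $y$ is free in $\varphi$. This formula says that $x$ is the unique element satisfying $\varphi$.

### 2.2 Decision Problems

An *$\mathcal L(\Sigma)$ RE for $a$ under $\mathcal O$* is an $\mathcal L(\Sigma)$ formula $\chi(x)$ such that

$$
\mathcal O\models\forall x\,(x=a\leftrightarrow\chi(x)).
$$

As in [4], *$(\mathcal L_0,\mathcal L)$ RE existence* asks whether such a formula exists, given an $\mathcal L_0$ ontology $\mathcal O$, a name $a$ and a signature $\Sigma$.

An *$\mathcal L$ interpolant* for sentences $\varphi,\psi$ is an $\mathcal L$ sentence $\chi$ with $\varphi\models\chi$ and $\chi\models\psi$, all of whose relation symbols and constants occur in both $\varphi$ and $\psi$.

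### 2.3 Basic Properties

We compare languages on formulas with at most one free variable, over signatures $\Sigma$ without individual names. A language $\mathcal L$ *contains* $\mathcal L'$ if every such $\mathcal L'(\Sigma)$ formula has an equivalent in $\mathcal L(\Sigma)$. It is *dominated by* CGN if every such $\mathcal L(\Sigma)$ formula is equivalent to a $\mathrm{CGN}(\Sigma)$ formula on countable interpretations.

**(1)** UNFO, GNFO, GNFP, LGF and $\mathrm{FO}^3$ contain $\mathcal{ALC}^{\mathsf{fan}}_u$, as the displayed form of a fan shows. So does $\mathcal{ALCI}_u$ with role composition and intersection, which is a fragment of UNFO. There a fan is $\exists\rho_n.\top$, where $\rho_1=p_1^-$ and $\rho_{i+1}=(\rho_i\circ h)\cap p_{i+1}^-$.

**(2)** UNFO, GNFO, GF, LGF and GNFP are dominated by CGN.

- For UNFO and GNFO, a guard implies $\mathsf{clq}_\Sigma$.
- For $\varphi(\bar x)$ in GF or LGF, induction on $\varphi$ gives a CGN equivalent of $\mathsf{clq}_\Sigma(\bar x)\wedge\varphi$. In the quantifier step, the variables of the guard again form a clique.
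- For GNFP, each stage of a fixed point is CGN-definable, by substituting the earlier stages for the fixed-point variable. On countable interpretations, the fixed point is the disjunction of the stages below $\omega_1$.

These translations also apply when definite descriptions are added to the languages.

**(3)** We work with classical interpretations. The results carry over to the partial interpretations of [4], in which names may fail to denote. It suffices to add the assertion $\top(b)$ for each name $b$ of the ontology.

## 3 Separating Individuals by Fans

A *tiling system* is a triple $\mathcal T=(T,H,V)$, where $T$ is finite and non-empty and $H,V\subseteq T\times T$. A *tiling* is a map $\tau\colon\mathbb N\times\mathbb N\to T$ such that, for all $i,j$,

$$
(\tau(i,j),\tau(i+1,j))\in H\qquad\text{and}\qquad(\tau(i,j),\tau(i,j+1))\in V.
$$

It is undecidable whether a given system has a tiling [8]. If it has none, then by König's lemma it does not tile the $n\times n$ square for some $n$.

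Take role names $h$, $q$ and $p_t$, for $t\in T$. Given a name $c$ and a concept $B$, put $C=\bigsqcup_{t\in T}\exists p_t.\{c\}$. The ontology $\mathcal K(c,B)$ consists of

$$
\top\sqsubseteq\exists q.C,\qquad C\sqsubseteq\exists h.C, \tag{A1}
$$

$$
\exists p_t.\{c\}\sqcap\exists h.\exists p_{t'}.\{c\}\sqsubseteq\bot\qquad\text{for }(t,t')\notin H, \tag{A2}
$$

$$
\exists p_t.B\sqsubseteq\bigsqcup_{t':\,(t,t')\in V}\exists p_{t'}.\{c\}\qquad\text{for }t\in T. \tag{A3}
$$

Read $p_t(y,w)$ as 'the element $w$ puts tile $t$ on the cell $y$'. By (A1) and (A2), $c$ carries rows of tiles. By (A3), it carries a next row for every row carried by an element of $B$.

**Lemma 1.** *Suppose that $\mathcal T$ has no tiling. Then there are disjunctions of fans $F_0,\dots,F_n$ over $\{h\}\cup\{p_t\mid t\in T\}$, each including the disjuncts of the previous one, with the following property. For every model $\mathcal I$ of $\mathcal K(c,B)$, there is $m\le n$ such that $c^{\mathcal I}\in F_m^{\mathcal I}$ and $B^{\mathcal I}\cap F_m^{\mathcal I}=\emptyset$.*

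*Proof.* Choose $n$ such that the $n\times n$ square has no tiling. A *row* is a word $t_1\cdots t_n$ with $(t_i,t_{i+1})\in H$ for all $i<n$. A row $t'_1\cdots t'_n$ *follows* it if $(t_i,t'_i)\in V$ for all $i$.

The *height* of a row is the largest number of steps in a sequence of rows that starts with it and in which each row follows the previous one. A sequence of $n$ rows would tile the square, so all heights are smaller than $n$. Passing to a following row strictly decreases the height.

Let $F_m$ be the disjunction of $\mathsf{Fan}(h;p_{t_1},\dots,p_{t_n})$ over all rows $t_1\cdots t_n$ of height less than $m$. In particular, $F_0=\bot$.

Let $\mathcal I\models\mathcal K(c,B)$. By (A1), there is an $h$-path with $n$ members in $C^{\mathcal I}$. For each member, choose a tile that $c$ puts on it. By (A2), these tiles form a row. Hence $c^{\mathcal I}\in F_n^{\mathcal I}$. Let $m\geq 1$ be least with $c^{\mathcal I}\in F_m^{\mathcal I}$.

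Suppose that $w\in B^{\mathcal I}\cap F_m^{\mathcal I}$, as witnessed by a path $y_1,\dots,y_n$ and a row $t_1\cdots t_n$ of height less than $m$. By (A3), there are $t'_i$ with $(t_i,t'_i)\in V$ and $(y_i,c^{\mathcal I})\in p_{t_i'}^{\mathcal I}$. By (A2), $t'_1\cdots t'_n$ is a row. It follows $t_1\cdots t_n$, so its height is less than $m-1$. Thus $c^{\mathcal I}\in F_{m-1}^{\mathcal I}$, contrary to the choice of $m$. ∎

## 4 Networks and Expressive Power

We now develop the tool for the opposite case. From a tiling, we build interpretations in which a named element performs the step (A3), but CGN cannot tell it from the elements that supply its input. The two results of this section are proved in the appendix.

A *network* is a directed graph whose vertices are divided into four sorts: *strips* $s$, *points* $w$, *relays* $u$ and *hubs* $v$. These letters always indicate the sort. Every edge has one of the forms

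$$
s\to w,\qquad w\to u,\qquad u\to v,\qquad w\to v.
$$

An edge $s\to w$ has a *weight* in $\mathbb N$, and all other edges have weight $0$. The weight of a directed path is the sum of the weights of its edges. We require:

> **Coherence.** Any two directed paths with the same first and last vertex have the same weight.

Points are coloured red or blue. The colours are needed only in Section 6.

A *homomorphism* between networks preserves sorts, colours, edges and weights. A *clique* is a possibly empty set of pairwise adjacent vertices, regarded as an induced subnetwork. A clique has at most one vertex of each sort, and if it contains a strip, it contains no relay or hub. A homomorphism maps each clique isomorphically onto a clique.

A network $N$ is *generic* if, for every finite network $F$ and every clique $X$ of $F$, each homomorphism $X\to N$ extends to an injective homomorphism $F\to N$.

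Given a set $J$ of hubs, call a point an *input point* if it has an edge into $J$.

**Lemma 2.** *For either colour, there are a countable generic network $N$, a point $a$ of that colour and a set $J$ of hubs such that:*

- **(N1)** *if $a\to u\to v$, then $a\to v$;*
- **(N2)** *if $w$ is an input point and $s\to w$ has weight $j$, then there is an edge $s\to a$ of weight $j+1$;*
- **(N3)** *for every point $w\ne a$, there are edges $w\to u\to v$ with $v\in J$.*

Fix a tiling $\tau$ of $\mathcal T$. Each network $N$ gives an interpretation $\mathcal I_N$ of

$$
\Sigma^+=\{W,P,r,h,g\}\cup\{p_t\mid t\in T\},
$$

where $W,P$ are unary and $g$ is ternary. Its domain consists of the points, relays and hubs of $N$, together with the *cells* $(s,i)$, for strips $s$ and $i\in\mathbb N$. We interpret $W$ as the set of points and $P$ as the set of red points, and set

$$
\begin{aligned}
r^{\mathcal I_N}&=\{(w,u)\mid w\to u\}\cup\{(u,v)\mid u\to v\}\cup\{(v,w)\mid w\to v\},\\
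h^{\mathcal I_N}&=\{((s,i),(s,i+1))\mid s\text{ a strip},\ i\in\mathbb N\},\\
p_t^{\mathcal I_N}&=\{((s,i),w)\mid s\to w\text{ has a weight }j\text{ with }\tau(i,j)=t\},\\
g^{\mathcal I_N}&=\{((s,i),(s,i+1),w)\mid s\to w,\ i\in\mathbb N\}.
\end{aligned}
$$

Note that $r$ reverses the edges from points to hubs. An edge $s\to w$ of weight $j$ means that $w$ puts the $j$th row of $\tau$ on the cells of $s$.

A cell $(s,i)$ *lies over* $s$, and every other element lies over itself. Homomorphisms act on cells by $f(s,i)=(f(s),i)$.

**Theorem 3.** *Let $N,N'$ be generic networks, $X$ a clique of $N$, and $f\colon X\to N'$ a homomorphism. For every $\Sigma\subseteq\Sigma^+$, every $\mathrm{CGN}(\Sigma)$ formula $\varphi(\bar x)$ and every tuple $\bar d$ of elements lying over $X$,*

$$
\mathcal I_N\models\varphi(\bar d)\quad\text{iff}\quad\mathcal I_{N'}\models\varphi(f(\bar d)).
$$

In particular, points of the same colour satisfy the same CGN formulas. Taking $X=\emptyset$ shows that $\mathcal I_N$ and $\mathcal I_{N'}$ satisfy the same CGN sentences.

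## 5 Undecidability of Referring Expression Existence

**Theorem 4.** *The following problems are undecidable.*

1. *$(\mathcal{ALCO},\mathcal L)$ RE existence, for every $\mathcal L$ that contains $\mathcal{ALC}_u^{\mathsf{fan}}$ and is dominated by CGN. One individual name suffices. For $\mathcal{ALCIO}$ ontologies, the signature may moreover be required to contain all other symbols of the ontology.*
2. *$(\mathrm{GF},\mathcal L)$ RE existence, for every $\mathcal L$ that contains GF and is dominated by CGN. Three variables, relations of arity at most three and one individual name suffice, and the signature may be required to contain all other symbols of the ontology.*
3. *$(\mathcal{ALCO},\mathrm{FO}^k)$ RE existence, for every $k\ge3$.*

By Section 2.3, Point (1) applies to UNFO, GNFO, GNFP, LGF, and $\mathcal{ALCI}_u$ with role composition and intersection. Point (2) applies to GF itself. In each case, definite descriptions may be added to $\mathcal L$.

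### 5.1 Guards and Restricted Negation

Given $\mathcal T$, take a concept name $I$. Let $\mathcal O_{\mathcal T}$ be the $\mathcal{ALCO}$ ontology consisting of $\mathcal K(a,I)$ and

$$
\{a\}\sqsubseteq W\sqcap\forall r.\forall r.\exists r.\{a\}, \tag{A4}
$$

$$
W\sqcap\neg\{a\}\sqsubseteq\exists r.\exists r.\forall r.I. \tag{A5}
$$

Let $\Sigma=\{W,r,h\}\cup\{p_t\mid t\in T\}$.

**Lemma 5.** *If $\mathcal T$ has no tiling, then $a$ has an $\mathcal{ALC}^{\mathsf{fan}}_u(\Sigma)$ RE under $\mathcal O_{\mathcal T}$.*

*Proof.* Take $F_0,\dots,F_n$ from Lemma 1 and define

$$
G_m=W\sqcap\forall r.\forall r.\exists r.F_m,\qquad
R=(\exists u.G_0\Rightarrow G_0)\sqcap\dots\sqcap(\exists u.G_n\Rightarrow G_n).
$$

Let $\mathcal I\models\mathcal O_{\mathcal T}$. Choose $m$ such that $F_m^{\mathcal I}$ contains $a^{\mathcal I}$ and is disjoint from $I^{\mathcal I}$. By (A4), $a^{\mathcal I}\in G_m^{\mathcal I}$. By (A5), every other element of $W^{\mathcal I}$ reaches, in two $r$-steps, an element with no $r$-successor in $F_m^{\mathcal I}$. Thus $G_m^{\mathcal I}=\{a^{\mathcal I}\}$.

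The sets $G_0^{\mathcal I},\dots,G_n^{\mathcal I}$ form an increasing chain, and $R^{\mathcal I}$ is its smallest non-empty member. Hence $R^{\mathcal I}=\{a^{\mathcal I}\}$. ∎

**Lemma 6.** *If $\mathcal T$ has a tiling, then $\mathcal O_{\mathcal T}$ has a countable model in which no $\mathrm{CGN}(\Sigma')$ formula defines $a$, for any $\Sigma'\subseteq\Sigma^+$.*

*Proof.* Take $N,a,J$ from Lemma 2. Expand $\mathcal I_N$ by interpreting the name $a$ as the point $a$, $I$ as the set of input points, and $q$ as the full binary relation.

The concept $C$ holds of the cells of those strips that have an edge to $a$. Such a strip exists by genericity, so (A1) holds. The horizontal condition on $\tau$ gives (A2). The vertical condition and (N2) give (A3). Finally, (N1) gives (A4), and (N3) gives (A5).

By genericity, $N$ has another point of the same colour as $a$. By Theorem 3, this point satisfies the same formulas as $a$. ∎

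Lemmas 5 and 6 show that, for $\mathcal L$ as in Point (1), $a$ has an $\mathcal L(\Sigma)$ RE under $\mathcal O_{\mathcal T}$ exactly when $\mathcal T$ has no tiling. This proves the claim for $\mathcal{ALCO}$.

With inverse roles, the symbols $I$ and $q$ can be eliminated. Axiom (A3) says that $I\sqsubseteq I^*$, where $I^*$ is the conjunction, over $t\in T$, of the concepts

$$
\forall p_t^-.\bigsqcup_{t':\,(t,t')\in V}\exists p_{t'}.\{a\}.
$$

Obtain $\mathcal O^*_{\mathcal T}$ from $\mathcal O_{\mathcal T}$ by deleting (A3), replacing $I$ with $I^*$ in (A5), and replacing $\top\sqsubseteq\exists q.C$ with $\{a\}\sqsubseteq\bigsqcup_{t\in T}\exists p_t^-.\top$. Since (A5) is preserved when $I$ grows, the two ontologies have the same models after restriction to $\Sigma\cup\{a\}$. They therefore have the same REs over $\Sigma$. The signature of $\mathcal O^*_{\mathcal T}$ is $\Sigma\cup\{a\}$, which completes Point (1).

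For Point (2), let $\mathcal O^g_{\mathcal T}$ consist of the translation of $\mathcal O^*_{\mathcal T}$ into GF and the guarded sentences

$$
\forall y y' x\,\big(g(y,y',x)\to h(y,y')\big),\qquad
\forall y y'\,\big(h(y,y')\to(C(y)\wedge C(y')\to g(y,y',a))\big).
$$

We ask for an RE over $\Sigma\cup\{g\}$. If $\mathcal T$ has a tiling, the model in Lemma 6 satisfies both new sentences. So there is no RE in any language dominated by CGN.

If $\mathcal T$ has no tiling, obtain $F^g_m$ from $F_m$ by replacing each atom $h(y_i,y_{i+1})$ with $g(y_i,y_{i+1},x)$. These formulas are in GF and again form an increasing chain. In models of $\mathcal O^g_{\mathcal T}$, the first new sentence ensures that $F_m^g$ implies $F_m$. The second ensures that $F_m(a)$ implies $F_m^g(a)$. Thus the conclusion of Lemma 1 holds for the $F^g_m$, with $c=a$ and $B=I^*$. The proof of Lemma 5 now gives an RE in GF. This proves Point (2).

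### 5.2 Finitely Many Variables

Point (3) needs a different construction, since three variables suffice to detect the cycles imposed by (A4). We use instead the inability of $k$ variables to count beyond $k$.

Fix $k\ge3$. Take distinct names $a,a_1,a_2,z_1,z_2,b,c,d$. Let $E_1$ consist of $b$, $d$ and $k-2$ fresh names. Let $E_2$ consist of $c$, $d$ and $k-2$ further fresh names. The $\mathcal{ALCO}$ ontology $\mathcal O^k_{\mathcal T}$ consists of $\mathcal K(c,\{b\})$ and the following, for $i=1,2$:

$$
\top\sqsubseteq\exists q'.\{a\}\sqcap\forall q'.\{a\},\qquad\{a\}\sqsubseteq\{a_1\}\sqcup\{a_2\}, \tag{A6}
$$

$$
\{z_i\}\equiv\exists r_i.\{e\}\qquad\text{for }e\in E_i, \tag{A7}
$$

$$
\exists q'.\{a_1\}\sqcap\{z_i\}\sqsubseteq\forall r_i.\bigsqcup_{e\in E_i}\{e\}, \tag{A8}
$$

$$
\exists q'.\{a_2\}\sqcap\exists r_i.\top\sqsubseteq\exists r_i.D_{i,l},\qquad D_{i,l}\sqcap D_{i,l'}\sqsubseteq\bot\qquad\text{for distinct }l,l'\in\{0,\dots,k\}. \tag{A9}
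$$

Let $\Sigma_k=\{a_1,a_2,r_1,r_2,h\}\cup\{p_t\mid t\in T\}$.

By (A6), there are two kinds of model. If $a=a_1$, the $r_i$-successors of $z_i$ are exactly the elements named in $E_i$, so there are at most $k$. If $a=a_2$, every element with an $r_i$-successor has at least $k+1$ of them.

**Lemma 7.** *If $\mathcal T$ has no tiling, then $a$ has an $\mathrm{FO}^k(\Sigma_k)$ RE under $\mathcal O^k_{\mathcal T}$.*

*Proof.* Put $\mathsf{sib}_i(y,y')=\exists z\,(r_i(z,y)\wedge r_i(z,y'))$. For $\varphi(y)$ in $\mathrm{FO}^3$ and $2\le j\le k$, let $\mathsf{Many}_{i,j}[\varphi](x)$ be

$$
\exists y_1\Big(r_i(x,y_1)\wedge\exists y_2\cdots\exists y_j\Big(\bigwedge_{l\le j}\big(\mathsf{sib}_i(y_1,y_l)\wedge\varphi(y_l)\big)\wedge\bigwedge_{l<l'\le j}y_l\ne y_{l'}\Big)\Big).
$$

This formula is in $\mathrm{FO}^k$, because $x$ does not occur in the inner part. It holds whenever $x$ has at least $j$ $r_i$-successors satisfying $\varphi$. If $a=a_1$, the converse holds at $x=z_i$: by (A7) and (A8), the successors of $z_i$ have no other $r_i$-predecessor.

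Take $F_0,\dots,F_n$ from Lemma 1. Let $\sigma$ be the disjunction, over $i\in\{1,2\}$, $m\le n$ and $1\le j\le k-1$, of the sentences

$$
\exists x\,\big(\exists y\,r_i(x,y)\wedge\neg\mathsf{Many}_{i,j+1}[F_m](x)\wedge\neg\mathsf{Many}_{i,k-j+1}[\neg F_m](x)\big).
$$

If $a=a_2$, then $\sigma$ is false. Indeed, among $k+1$ successors, either $j+1$ satisfy $F_m$ or $k-j+1$ do not.

If $a=a_1$, choose $m$ such that $c$ satisfies $F_m$ and $b$ does not. Then $d$ disagrees with $b$ or with $c$ on $F_m$. So, for some $i$, the element $z_i$ has successors both inside and outside $F_m$. If $j$ of them are inside, then $1\le j\le k-1$ and at most $k-j$ are outside. Hence $\sigma$ is true.

It follows that $(\sigma\wedge x=a_1)\vee(\neg\sigma\wedge x=a_2)$ is an RE for $a$. ∎

**Lemma 8.** *If $\mathcal T$ has a tiling, then $\mathcal O^k_{\mathcal T}$ has two models that satisfy the same $\mathrm{FO}^k(\Sigma_k)$ sentences, one with $a=a_1\neq a_2$ and one with $a=a_2\neq a_1$.*

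The proof is in the appendix. If $\chi(x)$ were an $\mathrm{FO}^k(\Sigma_k)$ RE for $a$, then $\chi(a_1)$ would distinguish these two models. Lemmas 7 and 8 therefore prove Point (3), and Theorem 4 follows.

The bound $k\ge3$ is optimal. Replacing names by unary predicates that are required to be singletons turns $(\mathcal{ALCO},\mathrm{FO}^2)$ RE existence into an instance of explicit definability in $\mathrm{FO}^2$, which is decidable [17].

## 6 Existence and Size of Interpolants

The same constructions apply to Craig interpolation.

**Theorem 9.**

1. *Let $\mathcal L$ be GF, LGF, UNFO, GNFO or GNFP, with constants. It is undecidable whether two $\mathcal L$ sentences have an $\mathcal L$ interpolant. This holds even if they have the same relation symbols and contain one constant each.*
2. *For every $k\ge3$, it is undecidable whether two $\mathrm{FO}^2$ sentences without constants have an $\mathrm{FO}^k$ interpolant.*

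*Proof.* (1) Let $\mathcal O$ be the conjunction of $\mathcal O^g_{\mathcal T}$ if $\mathcal L$ is GF, and of $\mathcal O^*_{\mathcal T}$ otherwise. Obtain $\mathcal O'$ by replacing $a$ with a new constant $a'$. Set

$$
\varphi=\mathcal O\wedge P(a),\qquad\psi=\neg\mathcal O'\vee P(a').
$$

If $\mathcal T$ has no tiling, Section 5.1 gives a constant-free $\mathcal L$ RE $\chi$ for $a$. Then $\exists x\,(P(x)\wedge\chi(x))$ is an interpolant.

If $\mathcal T$ has a tiling, apply Lemma 2 once with a red point and once with a blue point. As in Section 5.1, the resulting interpretations expand to countable models of $\varphi$ and of $\neg\psi$, respectively. By Theorem 3, they satisfy the same CGN sentences over the shared symbols. So there is no interpolant.

(2) Obtain $\mathcal O'$ from $\mathcal O^k_{\mathcal T}$ by renaming all symbols outside $\Sigma_k$. Take $\varphi=\mathcal O^k_{\mathcal T}\wedge a=a_1$ and $\psi=\neg(\mathcal O'\wedge a'=a_2)$. Replace the names by unary predicates, and add to both ontologies that these predicates are singletons. The resulting sentences are expressible in $\mathrm{FO}^2$.

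If $\mathcal T$ has no tiling, the sentence $\sigma$ from Lemma 7 is an interpolant. Otherwise, Lemma 8 shows that there is none. ∎

**Corollary 10.** *Let $\mathcal L$ be GF, UNFO or GNFO, with constants. No computable function of the input bounds the size of a smallest $\mathcal L$ RE, or of a smallest $\mathcal L$ interpolant, in all cases where one exists. Both existence problems are also undecidable over finite interpretations.*

*Proof.* Whether a given formula is an RE or an interpolant is a validity question in $\mathcal L$. These logics are decidable and have the finite model property, also with constants [12,6]. A computable size bound would therefore allow an exhaustive search, contradicting Theorem 4 or 9. By the finite model property, the same formulas qualify over finite and over arbitrary interpretations. ∎

## 7 Related Work

RE existence in the form used here comes from Artale et al. [4]. They also prove an undecidability result, for REs in $\mathcal{ELO}^\iota_u$, a language without negation that is weaker than the ontology language. The RE languages in Theorem 4 can express all concepts over the relevant signature in $\mathcal{ALCO}_u$, and may coincide with the ontology language.

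For DLs with nominals, inverse roles and role inclusions, the existence of definitions and interpolants is decidable [3]. Jung, Kołodziejski and Wolter [16] compute interpolants of elementary size for hybrid modal logics. They also show that the existence of *uniform* interpolants, which must serve all consequences of a formula at once, is undecidable. Theorem 9 concerns a single given implication.

The closest results for guarded logics concern relation symbols. Interpolant existence and explicit definability in constant-free GF are 3ExpTime-complete [17]. A relation that is determined by all the other relations always has a GF definition [14]. UNFO and GNFO have Craig interpolation for relation symbols [11,5], and GNFO interpolants can be constructed in elementary time [7]. Interpolation is known to fail once nominals must be shared [2], and ten Cate [10] showed that it cannot be restored in a decidable extension of hybrid logic. These failures left open whether one can recognise the cases in which an interpolant does exist.

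Wolter and Zakharyaschev [21] gave the first decidable fragments of FO with undecidable interpolant existence. These are $\mathrm{FO}^2$, and two-variable GF with constants, each extended by two equivalence relations. Kuijer et al. [19] prove undecidability of separating formulas with counting by formulas without it. Our guarded results need neither built-in relations nor counting quantifiers. See [20] for a survey.

Several ingredients of the proofs are familiar. The cycle in (A4) is a variant of the usual counterexample to interpolation with nominals [2,4]. The contrast between $k$ and $k+1$ elements is a standard obstacle to interpolation in $\mathrm{FO}^k$. Generic networks are built by amalgamation in the manner of Fraïssé limits [13], and Theorem 3 is in the spirit of invariance under guarded negation bisimulations [6].

## 8 Discussion

For $\mathcal{ALCO}$ ontologies, RE existence is decidable when descriptions stay within the DL and when they range over all of FO. We have shown that it is undecidable for the usual logics with restricted negation and for every $\mathrm{FO}^k$ with $k\ge3$. Adding fans, a single family of conjunctive queries of treewidth at most two, already has this effect.

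Since the existence of an FO description is decidable, our problems remain undecidable for names known to have one. In particular, the least number of variables needed to describe an individual cannot be computed. A complete generator for GF, UNFO or GNFO descriptions can enumerate and test candidates, but it cannot always terminate when no description exists.

Our results do not classify all languages between $\mathcal{ALCO}$ and FO. The reduction uses fans of unbounded length, so it leaves open DLs extended by a fixed finite set of conjunctive patterns. It also leaves open finite-variable logics with counting, and languages that allow arbitrary existential quantification together with unguarded negation of bounded arity greater than one.

## Appendix

### Proofs for Section 4

Reachability refers to directed paths, including those of length zero. All edges go forward in the order strips, points, relays, hubs. In particular, each vertex of a clique has an edge to every later vertex of that clique.

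We call networks $N$ and $F$ *compatible over $X$* if $X$ is their set of common vertices and is a clique in both, with the same sorts, colours and weights.

**Lemma 11.** *If $N$ and $F$ are compatible over $X$, then $N\cup F$ is a network. Reachability between vertices of $N$ is the same in $N$ and in $N\cup F$.*

*Proof.* Call $N$ and $F$ the two *sides*. Consider a path between two vertices of one side. It can leave that side only at some $x_1\in X$, and it returns at a later $x_2\in X$. By coherence of the other side, this excursion has the same weight as the edge $x_1\to x_2$. Replacing all excursions by edges gives a path of the same weight within the original side. This proves the claim about reachability. It also proves coherence for paths whose ends lie on a common side.

Now let $\pi_1,\pi_2$ be paths from $x$ to $y$, where $x$ and $y$ lie on no common side. The paths meet $X$ in vertices $x_1$ and $x_2$, respectively. We may assume that $x_1=x_2$ or $x_1\to x_2$. Let $\pi$ follow $\pi_1$ to $x_1$, take the edge to $x_2$ if necessary, and then follow $\pi_2$.

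Since $x_1$ and $y$ lie on a common side, $\pi$ has the weight of $\pi_1$. Since $x$ and $x_2$ lie on a common side, $\pi$ has the weight of $\pi_2$. ∎

For a set $J$ of hubs, let $J^+$ consist of $J$ and all vertices with an edge into $J$. Call $(N,a,J)$ a *stage* if $N$ is a finite network that satisfies (N1), (N2) and

> **(S)** no vertex is reachable both from $a$ and from a member of $J^+$.

By (S), $a$ is not an input point.

**Lemma 12.** *Let $(N,a,J)$ be a stage, and let $F$ be a finite network compatible with $N$ over $X$. Then edges can be added to $N\cup F$ to obtain a network $N'$ such that $(N',a,J)$ is a stage.*

*Proof.* By Lemma 11, $U=N\cup F$ is a network. Call the vertices of $N$ *old* and the others *new*. Edges and reachability between old vertices are the same in $U$ as in $N$. Hence an old vertex belongs to $J^+$ in $U$ exactly when it does so in $N$.

*Case 1: $X$ contains neither a hub of $J$ nor an input point.*

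Then $F$ contains no vertex of $J$, so no new vertex belongs to $J^+$. Thus $F$ contains no input point, and (N2) holds in $U$.

Suppose that a vertex $y$ violates (S) in $U$. It must be new. The paths to $y$ from $a$ and from $J^+$ therefore both meet $X$. The last vertex of $X$ is then reachable from both, contradicting (S) in $N$. So (S) holds in $U$.

Add an edge $a\to v$ whenever $a\to u\to v$. Each added edge shortcuts a path of the same weight, so coherence and reachability are unaffected. By (S), no added edge ends in $J$, so $J^+$ is unchanged. Thus (N2) and (S) still hold, and now (N1) holds too.

*Case 2: $X$ contains a hub of $J$ or an input point.*

If $X$ contains a hub of $J$, then $X\subseteq J^+$. Otherwise, every non-strip vertex of $X$ is reachable from the input point in $X$. In both situations, every non-strip vertex of $X$ is reachable from $J^+$ in $N$.

Strips have no incoming edges. So, by (S), no vertex of $X$ is reachable from $a$. The paths starting at $a$ are therefore the same in $U$ as in $N$, and (N1) holds in $U$. Moreover:

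> $(*)$ No vertex of $U$ is reachable both from $a$ and from a new vertex.

Indeed, such a vertex would be old. A path to it from a new vertex would enter $N$ at a non-strip vertex of $X$. It would then be reachable from $J^+$ in $N$, contradicting (S).

Now (S) holds in $U$: it is inherited from $N$ for old members of $J^+$, and it follows from $(*)$ for new ones.

It remains to ensure (N2). An old strip outside $X$ has no new edges. If an old strip lies in $X$, then $X$ contains no hub, so there are no new input points. Hence (N2) already holds for all old strips.

Let $s$ be a new strip with an edge to an input point. All edges of $s$ lie in $F$. If $X$ contains a hub of $J$, every input point in $F$ has an edge to that hub. Otherwise, $F$ has only one input point, the one in $X$. By coherence, all edges from $s$ to input points thus have the same weight $j$. There is no edge $s\to a$, since $a\notin F$. Add this edge with weight $j+1$, and do so for every such $s$.

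Only paths starting at $s$ can use the added edge $s\to a$. Two such paths that use it and have the same end have equal weight, by coherence of $N$. By $(*)$, a path from $s$ that uses it and one that does not cannot have the same end. So coherence is preserved.

The added edges do not affect (N1) or (S). Since $a$ is not an input point, they create no further instances of (N2). The result is a stage. ∎

**Proof of Lemma 2.** Start with the stage consisting of a single point $a$ of the required colour, with $J=\emptyset$. We extend it in steps of two kinds.

*Extension steps.* Suppose we are given a finite network $F$, a clique $X$ of $F$, and a homomorphism $f$ from $X$ into the current network. This map is an isomorphism onto a clique. Rename the vertices in $X$ according to $f$, and give fresh names to the other vertices of $F$. Lemma 12 yields a stage in which $f$ extends to an injective homomorphism on $F$.

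*Witness steps.* Given a point $w\ne a$, add a fresh relay $u$, a fresh hub $v$ and edges $w\to u\to v$. Put $v$ into $J$.

Every path from an old vertex to $u$ or $v$ passes through $w$, so coherence is preserved. There are no new input points, and $a$ has no new successors, so (N1) and (N2) are preserved. The new members of $J^+$ are $u$ and $v$, from which only $u$ and $v$ are reachable. Neither is reachable from $a$, since no path leads from one point to another. So (S) is preserved too.

Up to isomorphism, each stage gives rise to countably many possible steps. Schedule them so that each is eventually carried out, and let $N$ and $J$ be the unions over all stages.

Any two paths occur together at some stage, so $N$ is coherent. Every premise of (N1) or (N2) also occurs at some stage, so these conditions hold in $N$. The extension steps make $N$ generic, and the witness steps give (N3). ∎

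**Proof of Theorem 3.** Call a formula $\varphi(\bar x)$ *stable* if the following holds whenever $N$ is generic and $\mathcal I_N\models\varphi(\bar d)$. There is a finite induced subnetwork $F$ of $N$, with $\bar d$ lying over $F$, such that

$$
\mathcal I_{N'}\models\varphi(f(\bar d))\quad\text{for every generic }N'\text{ and every homomorphism }f\colon F\to N'.
$$

We call $F$ a *support*. Every finite induced subnetwork containing a support is again a support.

*Claim. Every stable formula satisfies the conclusion of the theorem.*

Suppose that $\mathcal I_N\models\varphi(\bar d)$, where $\bar d$ lies over the clique $X$. Choose a support $F$ containing $X$. By genericity of $N'$, the given map $f\colon X\to N'$ extends to $F$. Hence $\mathcal I_{N'}\models\varphi(f(\bar d))$. For the converse, apply the same argument to $f^{-1}\colon f(X)\to N$. This proves the claim.

We show by induction that every $\mathrm{CGN}(\Sigma)$ formula is stable.

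*Atoms.* The vertices underlying $\bar d$ form a support, because homomorphisms preserve sorts, colours, edges and weights.

*Positive connectives.* For a finite conjunction, take the subnetwork induced by the union of the supports. For a disjunction, take a support of one true disjunct, enlarged to cover $\bar d$. For an existential quantifier, take a support for the tuple extended by a witness. These cases also show that $\mathsf{clq}_\Sigma$ is stable.

*Negation.* Suppose that $\varphi$ is stable and $\mathcal I_N\models\mathsf{clq}_\Sigma(\bar d)\wedge\neg\varphi(\bar d)$. Two elements that occur together in a tuple of a $\Sigma^+$-relation lie over equal or adjacent vertices. Thus the vertices underlying $\bar d$ form a clique $X$.

Let $F$ be a support for $\mathsf{clq}_\Sigma(\bar d)$, and let $f\colon F\to N'$ be a homomorphism into a generic network. Then $\mathsf{clq}_\Sigma(f(\bar d))$ holds in $\mathcal I_{N'}$. The claim, applied to $\varphi$ and the restriction of $f$ to $X$, shows that $\varphi(f(\bar d))$ fails there. So $F$ is a support for the whole formula.

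*Definite descriptions.* Suppose that $\varphi(y)$ is stable. A generic network has infinitely many vertices of each sort, and infinitely many points of each colour, since every finite edgeless network maps into it injectively. By the claim for one-vertex cliques, the set defined by $\varphi$ in $\mathcal I_N$ is empty or infinite. So $x=\iota y.\varphi$ is never true in such an interpretation, and it is trivially stable. ∎

### Proofs for Section 5

**Proof of Lemma 8.** Let $\tau$ be a tiling. For $\delta\in\{k,k+1\}$, let $T_\delta$ be the infinite undirected tree with three kinds of vertices, called *points*, *1-junctions* and *2-junctions*, such that:

- each point has exactly two neighbours, a 1-junction and a 2-junction;
- each junction has exactly $\delta$ neighbours, all of them points.

Say that a point $w'$ is *at level $j$ from* a point $w$ if the simple path from $w$ to $w'$ has length $4j$ and, when $j>0$, first visits the 1-junction of $w$.

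The domain of $\mathcal I_\delta$ consists of the vertices of $T_\delta$, cells $(w,n)$ for all points $w$ and $n\in\mathbb N$, and two further elements interpreting $a_1$ and $a_2$. The role $r_i$ connects each $i$-junction to its neighbours. The role $h$ connects $(w,n)$ to $(w,n+1)$. We put $((w,n),w')$ into $p_t$ if $w'$ is at some level $j$ from $w$ and $\tau(n,j)=t$.

Interpret $b,z_1,d,z_2,c$ as the consecutive vertices of a simple path, with $z_i$ an $i$-junction. Interpret the remaining names of $E_i$ so that $E_i$ names $k$ distinct neighbours of $z_i$. Let $q$ be the full relation, and let $q'$ connect every element to $a$. The two interpretations are completed as follows.

- In $\mathcal I_k$, let $a=a_1$, and leave all $D_{i,l}$ empty.
- In $\mathcal I_{k+1}$, let $a=a_2$. Number the neighbours of each $i$-junction from $0$ to $k$, and let $D_{i,l}$ contain those numbered $l$.

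Each point has exactly one $i$-junction, so (A6)–(A9) hold in both interpretations.

The concept $C$ holds of all cells $(w,n)$ such that $c$ is at some level from $w$. These include the cells $(c,n)$, so (A1) holds. The horizontal condition on $\tau$ gives (A2).

For (A3), suppose that $b$ is at level $j$ from $w$. The kinds of junction alternate along a simple path. So the path from $w$ to $b$ is either trivial or enters $b$ through its 2-junction. Continuing it through $z_1,d,z_2,c$ gives a simple path, and $c$ is at level $j+1$ from $w$. The vertical condition on $\tau$ now gives (A3). Thus both interpretations are models of $\mathcal O^k_{\mathcal T}$.

Two interpretations satisfy the same $\mathrm{FO}^k$ sentences if Duplicator wins the infinite $k$-pebble game on them [15]. We give a winning strategy on the $\Sigma_k$-reducts.

A cell $(w,n)$ lies over $w$, and a tree vertex lies over itself. Duplicator maintains that the position is induced by an isomorphism $f$ between finite subtrees of $T_k$ and $T_{k+1}$ that preserves the kinds of vertices. Here $f$ acts on cells by $f(w,n)=(f(w),n)$ and fixes $a_1$ and $a_2$. Levels depend only on the path between two points, so every such position is a partial $\Sigma_k$-isomorphism.

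When Spoiler lifts a pebble, at most $k-1$ pairs remain. Restrict $f$ to the smallest subtree containing the vertices underlying the remaining pebbles. This subtree has at most $k-1$ leaves, so each of its vertices has degree at most $k-1$ within it.

If Spoiler chooses $a_1$, $a_2$ or an element lying over this subtree, Duplicator answers according to $f$. Otherwise, she extends $f$ along the path to the vertex underlying the chosen element. Each step is possible:

- At a junction, at most $k-1$ neighbours have been used, and junctions in both trees have at least $k$.
- At a point, the neighbour of the required kind is unused in one tree exactly when it is unused in the other.

If the subtree is empty, she starts with any vertex of the same kind. Moves in $\mathcal I_{k+1}$ are answered in the same way using $f^{-1}$. The invariant is preserved, so Duplicator wins. ∎
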